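\documentclass[11pt,reqno]{amsart}
\usepackage[bottom=3.5cm]{geometry}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[colorlinks]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\numberwithin{equation}{section}

\newcommand{\p}{\mathbb P}
\newcommand{\e}{\mathbb E}
\newcommand{\bP}{\mathbf P}
\newcommand{\bE}{\mathbf E}
\newcommand{\cH}{\mathcal H}
\newcommand{\clt}{\mathcal C}
\newcommand{\one}{\mathbf 1}
\newcommand{\dd}{\,\mathrm d}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\rad}{\operatorname{rad}}

\begin{document}

\title[Speed of random walk on dynamical percolation: a short proof]{A short proof of the speed estimates for random walk on dynamical percolation in nonamenable graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}

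\begin{abstract}
Consider random walk on dynamical percolation with density $p$ and refresh rate $\mu$ in a nonamenable transitive unimodular graph. Gu, Jiang, Peres, Shi, Wu, and Yang proved that its speed has order $1$ for $p>p_c$ and order $\mu\wedge1$ for $p<p_c$, and that a one-arm estimate makes it $O(\sqrt{\mu\log(1/\mu)})$ at $p_c$. We give a short, self-contained proof of these results. Both lower bounds come from one application of the Feynman--Kac formula and Jensen's inequality. Evolving sets, the Diaconis--Fill coupling, and invariant spanning forests are not needed. On regular trees, the argument improves the supercritical lower bound from $c(p-p_c)^9$ to $c(p-p_c)^4$.
\end{abstract}

\maketitle

\section{Introduction}

Throughout, $G=(V,E)$ is an infinite connected transitive graph of finite degree $d\ge3$, with a root $o$. Fix $p\in(0,1]$ and $\mu>0$. In \textbf{dynamical percolation} $(\eta_t)_{t\ge0}$, the edges carry independent Poisson clocks of rate $\mu$. When its clock rings, an edge is refreshed: it is declared open with probability $p$ and closed otherwise. A particle $(X_t)_{t\ge0}$ starts at $o$. At the times of an independent Poisson process of rate $1$, it tries a uniformly chosen incident edge, and crosses it if it is open. The \textbf{speed} is the constant
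\begin{equation}\label{eq:speed}
v_p(\mu)=\lim_{t\to\infty}\frac{\dist(o,X_t)}{t}\qquad\text{a.s.\ and in }L^1,
\end{equation}
where $\dist$ is the distance in $G$; see Lemma~\ref{lem:speed}.

Let $Q$ be the transition matrix of simple random walk on $G$, and let $\rho$ be its norm on $\ell^2(V)$. The graph is \textbf{nonamenable} if its Cheeger constant is positive, which is equivalent to $\rho<1$ \cite[Theorem~6.7]{LP}. It is \textbf{unimodular} if it obeys the mass transport principle \cite{BLPS}, \cite[Section~8.2]{LP}:
\begin{equation}\label{eq:mtp}
\sum_{x\in V}M(o,x)=\sum_{x\in V}M(x,o)
\end{equation}
whenever $M:V^2\to[0,\infty]$ satisfies $M(\gamma x,\gamma y)=M(x,y)$ for all automorphisms $\gamma$. We write $\bP_p$ for the law of static Bernoulli bond percolation, $\clt_o$ for the cluster of $o$, and $p_c$ for the infimum of those $p$ with $\bP_p(|\clt_o|=\infty)>0$.

Gu, Jiang, Peres, Shi, Wu, and Yang \cite{GJPSWY} showed that the dependence of the speed on $\mu$ changes at $p_c$. The following three theorems are theirs, and our purpose is to prove them more simply.

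\begin{theorem}[Subcritical phase]\label{thm:sub}
If $G$ is nonamenable and unimodular and $0<p<p_c$, then there are $c,C\in(0,\infty)$, depending only on $G$ and $p$, such that
\[
c(\mu\wedge1)\le v_p(\mu)\le(C\mu)\wedge1,\qquad\forall\mu>0.
\]
\end{theorem}

\begin{theorem}[Supercritical phase]\label{thm:super}
If $G$ is nonamenable and unimodular and $p_c<p\le1$, then there is $c>0$, depending only on $G$ and $p$, such that
\[
c\le v_p(\mu)\le1,\qquad\forall\mu>0.
\]
\end{theorem}

The result at $p_c$ involves the intrinsic radius $\rad(\clt_o)$, the supremum of the distances from $o$ to the vertices of $\clt_o$, measured along open edges.

\begin{definition}[One-arm estimate]
The one-arm estimate holds on $G$ with constant $C_0$ if
\begin{equation}\label{eq:onearm}
\bP_{p_c}(\rad(\clt_o)\ge r)\le C_0/r,\qquad\forall r>0.
\end{equation}
\end{definition}

\begin{theorem}[Critical phase]\label{thm:crit}
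If $G$ is unimodular and satisfies \eqref{eq:onearm}, then there is $C<\infty$, depending only on $C_0$, such that
\[
v_{p_c}(\mu)\le C\sqrt{\mu\log(1/\mu)},\qquad\forall\mu\in(0,1/e].
\]
\end{theorem}

The lower bound in Theorem~\ref{thm:sub} holds at every density and without unimodularity \cite[Proposition~1.5]{GJPSWY}. We prove it in the following finite-time form.

\begin{proposition}\label{prop:general}
Let $G$ be nonamenable, $p\in(0,1]$, and $\mu>0$. If $\eta_0$ has law $\bP_p$, then
\[
\e[\dist(o,X_t)]\ge\frac{2p(1-\rho)}{5\log d}\,(\mu\wedge1)\,t-2,\qquad\forall t\ge0.
\]
\end{proposition}

The difficulty lies in the lower bounds. In \cite{GJPSWY}, the walk is coupled with the Doob transform of the evolving set process \cite{DF,MP}, and the set is shown to grow exponentially. This is done separately for $p>p_c$, for large $\mu$, and for small $\mu$. For $p>p_c$, the argument also needs an invariant subgraph of the percolation that has trifurcation points. That subgraph comes from a construction of Benjamini, Lyons, and Schramm \cite{BLS}, which uses minimal and wired uniform spanning forests.

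We use one observation instead (Lemma~\ref{lem:FK}). If the Dirichlet form of $(X_t,\eta_t)$ dominates a bounded invariant potential $W(x,\omega)$, then the speed is at least $2\bE_p[W(o,\cdot)]/\log d$. A constant $W$ gives Proposition~\ref{prop:general}. For Theorem~\ref{thm:super}, the point is that $W$ \emph{may change sign}, because only its mean matters. We therefore do not have to extract a good subgraph from the percolation. It suffices to give negative weight to the badly connected vertices, and an explicit formula does this (Lemma~\ref{lem:weight}).

For the upper bounds we keep the arguments of \cite{GJPSWY}, in shortened form. The only theorem about percolation that we quote is the finiteness of the mean cluster size below $p_c$, and it enters only the upper bound of Theorem~\ref{thm:sub}.

\subsection*{Related works}
Dynamical percolation goes back to H\"aggstr\"om, Peres, and Steif \cite{HPS}, and the walk to Peres, Stauffer, and Steif \cite{PStS}. Evolving sets were applied to the supercritical walk on lattices in \cite{PSS,GJPSWY2}. On finite graphs, Hermon and Sousi \cite{HS} used regeneration times to show that, for $\mu\le1$, the spectral gap of the joint process is at least $cp\mu$ times that of simple random walk. Inequality \eqref{eq:gap} below is an analogue for infinite graphs. On $\mathbb Z^d$, Zuo and Peres \cite{ZP} recently studied the diffusion constant through a variational formula, and found its order for all $p$ and $\mu$ when $d\ge11$. They work with the same splitting of the Dirichlet form as in Section~\ref{sec:generator}, and with the same Poincar\'e inequality. Bounding a Feynman--Kac semigroup by its quadratic form is a standard device for particle systems \cite[Appendix~1]{KL}.

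On the geometric side, we take from \cite{GJPSWY} the idea of combining the Burton--Keane count \cite{BK} with the stationarity of the environment seen by the particle. The two cases in Section~\ref{sec:general} parallel the treatment of unique and of many-ended clusters in \cite{BLS}, where connections of bounded length also appear. The comparison of a connection probability with $\rho^n$ is borrowed from Schramm's lemma; see Kozma \cite{Kozma}.

Much deeper facts about supercritical clusters are now available. They have anchored expansion \cite{HH,DLRSV}, which gives positive speed in a static environment by a theorem of Vir\'ag \cite{Virag}. A recent preprint \cite{OpenAI} states that every nonamenable transitive graph has a nonuniqueness phase. This could replace the spanning forests in \cite{GJPSWY}, though not the evolving sets. We use none of these results.

\subsection*{Organization}
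Section~\ref{sec:prelim} describes the generator and proves that the speed exists. Sections~\ref{sec:crit}, \ref{sec:super}, and~\ref{sec:sub} treat the critical, supercritical, and subcritical cases, with Proposition~\ref{prop:general} in the last of these. Section~\ref{sec:remarks} contains some questions.

\medskip
\noindent\textbf{Notations.}
Put $|x|=\dist(o,x)$ and $B_r=\{x:|x|\le r\}$. We identify $\omega\in\Omega=\{0,1\}^E$ with its set of open edges. We write $\dist_\omega$ for the distance along open edges, $x\leftrightarrow y$ if $\dist_\omega(x,y)<\infty$, and $\partial_\omega S$ for the set of open edges with exactly one endpoint in $S$. All functions are real and measurable. A function $F$ on $V\times\Omega$ is \textbf{invariant} if $F(\gamma x,\gamma\omega)=F(x,\omega)$ for every automorphism $\gamma$.

\section{Preliminaries}\label{sec:prelim}

Let $\p_{x,\omega}$ be the law of the Markov process $(X_t,\eta_t)$ started at $(x,\omega)$, and let $\p=\int\p_{o,\omega}\,\bP_p(\mathrm d\omega)$. Let $J_t$ count the attempts of the particle up to time $t$. This Poisson process is independent of the environment, and
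\begin{equation}\label{eq:J}
\dist(X_s,X_t)\le J_t-J_s,\qquad 0\le s\le t.
\end{equation}

\subsection{The generator}\label{sec:generator}
Let $\cH=L^2(V\times\Omega)$, where $V$ carries counting measure and $\Omega$ carries $\bP_p$. For $F\in\cH$, put $\bar F(x)=\bE_p[F(x,\cdot)]$. This is the orthogonal projection of $F$ onto the functions of $x$ alone.

The environment has semigroup $e^{-t\mu N}$, where the self-adjoint operator $N$ acts on the variable $\omega$ and multiplies $\prod_{e\in K}(\omega(e)-p)$ by $|K|$, for each finite $K\subset E$. These products are orthogonal and span $L^2(\bP_p)$. Hence, on the domain of $N$,
\begin{equation}\label{eq:N}
\langle F,NF\rangle\ge\|F-\bar F\|^2.
\end{equation}
One attempt of the particle has transition operator $I-A$, where
\[
AF(x,\omega)=\frac1d\sum_{y:\{x,y\}\in\omega}\bigl(F(x,\omega)-F(y,\omega)\bigr).
\]
The operator $A$ is self-adjoint, and
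\begin{equation}\label{eq:A}
0\le\langle F,AF\rangle=\frac1d\,\bE_p\sum_{\{x,y\}\in\omega}\bigl(F(x,\omega)-F(y,\omega)\bigr)^2\le2\|F\|^2.
\end{equation}
Attempts occur at rate $1$, so the generator of $(X_t,\eta_t)$ on $\cH$ is the bounded perturbation $-\mu N-A$ of $-\mu N$. For a bounded function $W$ on $V\times\Omega$ and $F\in\cH$, the Feynman--Kac formula states that, for almost every $(x,\omega)$,
\begin{equation}\label{eq:FK}
\e_{x,\omega}\Bigl[e^{\int_0^tW(X_s,\eta_s)\dd s}F(X_t,\eta_t)\Bigr]=\bigl(e^{-t(A+\mu N-W)}F\bigr)(x,\omega).
\end{equation}
(Expanding the exponential on the left gives the Dyson series in $W$ of the right side.)

\subsection{Environment seen by the particle}
The next lemma is the form of stationarity that we need; compare \cite[Lemma~3.13]{LS} and \cite[Lemma~2.5]{GJPSWY}.

\begin{lemma}\label{lem:stat}
If $G$ is unimodular and $F$ is bounded and invariant, then $\e[F(X_t,\eta_t)]=\bE_p[F(o,\cdot)]$ for all $t\ge0$.
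\end{lemma}

\begin{proof}
We may assume $F\ge0$. Given the environment and the times of the attempts, the transition matrix $P_t$ of the particle from time $0$ to time $t$ is a finite product of symmetric stochastic matrices. Its columns therefore sum to $1$. Applying \eqref{eq:mtp} to $M(x,y)=\e[P_t(x,y)F(y,\eta_t)]$ gives
\[
\e[F(X_t,\eta_t)]=\sum_xM(o,x)=\sum_xM(x,o)=\e[F(o,\eta_t)],
\]
and $\eta_t$ has law $\bP_p$.
\end{proof}

\subsection{Existence of speed}
All later estimates concern $\e|X_t|$. The following lemma turns them into statements about \eqref{eq:speed}, for any initial environment.

\begin{lemma}\label{lem:speed}
If $G$ is unimodular, then \eqref{eq:speed} holds under $\p$ and under every $\p_{o,\omega}$, with
\begin{equation}\label{eq:inf}
v_p(\mu)=\lim_{t\to\infty}\frac{\e|X_t|}{t}=\inf_{t>0}\frac{\e|X_t|}{t}\le1.
\end{equation}
\end{lemma}

\begin{proof}
By the Markov property and Lemma~\ref{lem:stat}, the subadditive array $(\dist(X_s,X_t))_{s\le t}$ is stationary under time shifts. Kingman's theorem \cite{Kingman} and \eqref{eq:J} show that $|X_t|/t$ converges $\p$-a.s.\ and in $L^1$ to $\Lambda:=\limsup_t|X_t|/t\le1$. By subadditivity, $\e\Lambda$ equals both the limit and the infimum in \eqref{eq:inf}.

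To see that $\Lambda$ is constant, consider the invariant function $h(x,\omega)=\e_{x,\omega}\Lambda$. The martingale $h(X_n,\eta_n)$ converges to $\Lambda$, and its second moment is constant by Lemma~\ref{lem:stat}. So $\Lambda=h(o,\eta_0)=h(X_1,\eta_1)$ a.s. The event $\{J_1=0\}$ has positive probability and is independent of the environment, whence $h(o,\eta_0)=h(o,\eta_1)$ a.s. Thus $h(o,\cdot)$ is fixed by $e^{-\mu N}$, and is a.s.\ constant by \eqref{eq:N}.

Finally, start from a fixed $\omega$; here we follow the idea of \cite[Proposition~2.1]{GJPSWY}. Let $U$ be the set of edges that are tried before their first refresh. An edge has no influence on the particle until it is tried. So the $n$th attempt, made at time $\xi_n$, adds a new edge to $U$ with probability at most $\e[e^{-\mu\xi_n}]=(1+\mu)^{-n}$, and $U$ is a.s.\ finite. If $p=1$, only finitely many attempts fail, so the particle eventually follows a simple random walk and has speed $v_1(\mu)$. If $p<1$, run a second particle with the same clocks, directions, and refresh outcomes, from an independent initial environment of law $\bP_p$. Given the first process, this environment agrees with $\omega$ on $U$ with positive probability, and then the two particles coincide forever. Hence every $\p$-almost sure property of $X$ holds $\p_{o,\omega}$-a.s. Convergence in $L^1$ follows from \eqref{eq:J}.
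\end{proof}

\section{Speed for the critical case}\label{sec:crit}

We start with a bound valid for every $p$. Under $\p$, the edges that are open at some moment of $[0,t]$ form a Bernoulli percolation, whose parameter $q$ satisfies
\begin{equation}\label{eq:q}
p\le q\le p(1+\mu t).
\end{equation}
Let $R$ be the intrinsic radius of the cluster of $o$ in this percolation. Then $R$ is independent of $J_t$, and $|X_t|\le R\wedge J_t$. By \eqref{eq:inf},
\begin{equation}\label{eq:upper}
v_p(\mu)\le\e[R\wedge J_t]/t.
\end{equation}

\begin{proof}[Proof of Theorem~\ref{thm:crit}]
Let $p=p_c$ and $t=1/(\mu m)$, where $m\ge1$ is an integer. Keeping each edge of the $q$-percolation with probability $p_c/q$ produces critical percolation. An intrinsic geodesic of length $r$ from $o$ survives with probability $(p_c/q)^r$, and then it is still a geodesic. So \eqref{eq:onearm} and \eqref{eq:q} give
\[
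\p(R\ge r)\le(1+1/m)^r\,C_0/r\le eC_0/r,\qquad r=1,\dots,m.
\]
Since $R\wedge J_t\le R\wedge m+J_t\one_{\{R\ge m\}}$, we obtain from \eqref{eq:upper} that
\[
v_{p_c}(\mu)\le eC_0\bigl(\mu m(1+\log m)+1/m\bigr).
\]
Put $s=\sqrt{\mu\log(1/\mu)}\in[\sqrt\mu,1)$ and choose $m=\lceil1/s\rceil\le2/s$. Then $1+\log m\le3\log(1/\mu)$, so $v_{p_c}(\mu)\le7eC_0s$.
\end{proof}

\section{Speed for the supercritical case}\label{sec:super}

We first reduce Theorem~\ref{thm:super} to an inequality for static percolation, Lemma~\ref{lem:weight}. We then prove that inequality on trees and on general graphs.

\subsection{A Feynman--Kac bound}

\begin{lemma}\label{lem:FK}
Let $W$ be a bounded function on $V\times\Omega$ such that
\begin{equation}\label{eq:form}
\langle F,WF\rangle\le\langle F,AF\rangle+\mu\|F-\bar F\|^2,\qquad\forall F\in\cH.
\end{equation}
Then, for all $t\ge0$,
\begin{equation}\label{eq:displacement}
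\e|X_t|\ge\frac2{\log d}\int_0^t\e[W(X_s,\eta_s)]\dd s-2.
\end{equation}
In particular, if $G$ is unimodular and $W$ is invariant, then $v_p(\mu)\ge2\bE_p[W(o,\cdot)]/\log d$.
\end{lemma}

\begin{proof}
By \eqref{eq:N} and \eqref{eq:form}, the self-adjoint operator $A+\mu N-W$ is nonnegative, so $e^{-t(A+\mu N-W)}$ is a contraction. The function $\delta(x,\omega)=\one_{\{x=o\}}$ has norm $1$, and $\varphi(x,\omega)=d^{-|x|/2}$ satisfies
\[
\|\varphi\|^2\le1+\sum_{n\ge1}d(d-1)^{n-1}d^{-n}=d+1\le d^2.
\]
Hence \eqref{eq:FK} yields
\[
\e\exp\Bigl(\int_0^tW(X_s,\eta_s)\dd s-\frac{\log d}2|X_t|\Bigr)=\bigl\langle\delta,e^{-t(A+\mu N-W)}\varphi\bigr\rangle\le d.
\]
Jensen's inequality gives \eqref{eq:displacement}. The last assertion follows from Lemma~\ref{lem:stat} and \eqref{eq:inf}.
\end{proof}

For $p<1$, an inequality $c|S|\le|\partial_\omega S|$ cannot hold for all finite $S$. It becomes true when the constant $c$ is replaced by a weight of positive mean.

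\begin{lemma}\label{lem:weight}
Let $G$ be nonamenable and $p>p_c$. There is a bounded invariant function $w$ with $\kappa:=\bE_p[w(o,\cdot)]>0$ such that
\begin{equation}\label{eq:weight}
\sum_{x\in S}w(x,\omega)\le|\partial_\omega S|\qquad\text{for all $\omega\in\Omega$ and all finite $S\subset V$.}
\end{equation}
\end{lemma}

\begin{proof}[Proof of Theorem~\ref{thm:super}, given Lemma~\ref{lem:weight}]
The upper bound is in \eqref{eq:inf}. For the lower bound, we argue as in the proof of Cheeger's inequality. Given $f\in\ell^2(V)$, apply \eqref{eq:weight} to the finite sets $\{f^2>s\}$ and integrate over $s>0$. For any $a>0$, this gives
\begin{equation}\label{eq:coarea}
\begin{split}
2a\sum_xw(x,\omega)f(x)^2&\le\sum_{\{x,y\}\in\omega}2a\,|f(x)^2-f(y)^2|\\
&\le\sum_{\{x,y\}\in\omega}(f(x)-f(y))^2+2a^2\sum_x\deg_\omega(x)f(x)^2,
\end{split}
\end{equation}
where we used $2a|\alpha^2-\beta^2|\le(\alpha-\beta)^2+a^2(\alpha+\beta)^2$ and $(\alpha+\beta)^2\le2\alpha^2+2\beta^2$. Take $f=F(\cdot,\omega)$ and average over $\omega$. Since $\deg_\omega\le d$, formula \eqref{eq:A} shows that $W=2aw/d-2a^2$ satisfies $\langle F,WF\rangle\le\langle F,AF\rangle$. Thus \eqref{eq:form} holds for every $\mu$. For $a=\kappa/(2d)$, the mean of $W$ is $\kappa^2/(2d^2)$, and Lemma~\ref{lem:FK} gives
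\[
v_p(\mu)\ge\frac{\kappa^2}{d^2\log d},\qquad\forall\mu>0.\qedhere
\]
\end{proof}

\subsection{Trifurcation points and the tree case}
A vertex $x$ is a \textbf{trifurcation point} of $\omega$ if deleting $x$ from its cluster leaves at least three infinite components. Let $T(\omega)$ be the set of these vertices. We recall the count of Burton and Keane \cite{BK}, which is valid on any $G$.

\begin{lemma}\label{lem:BK}
For all $\omega$ and all finite $S\subset V$, we have $|S\cap T(\omega)|\le|\partial_\omega S|$.
\end{lemma}

\begin{proof}
Form a finite graph from $S$ and the open edges that meet $S$, giving each edge of $\partial_\omega S$ its own copy of its outer endpoint. Call these copies exits. Take a minimal subgraph that preserves all connections between exits. It is a forest, and all its leaves are exits. If $x\in S\cap T(\omega)$, then $x$ is connected to three exits, any two of which it separates. So $x$ has degree at least $3$ in the forest. A finite forest has at least as many leaves as vertices of degree at least $3$.
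\end{proof}

Consequently, $w(x,\omega)=\one_{\{x\in T(\omega)\}}$ proves Lemma~\ref{lem:weight} whenever $\bP_p(o\in T)>0$. This is so on a regular tree for every $p>p_c$. There we also get the following bound, which is not used later. The corresponding exponent in \cite[Theorem~4.4]{GJPSWY} is $9$.

\begin{corollary}\label{cor:tree}
On the $d$-regular tree, for all $p>p_c=1/(d-1)$ and $\mu>0$,
\[
v_p(\mu)\ge\frac{(p-p_c)^4}{d^3\log d}.
\]
\end{corollary}

\begin{proof}
Let $b=d-1$, and let $\alpha>0$ be the probability that an infinite open self-avoiding path leaves $o$ through a given edge. Then $\alpha=p(1-(1-\alpha)^b)\ge pb\alpha/(1+b\alpha)$, so $\alpha\ge p-p_c$.

Let $\omega'$ be the union of the doubly infinite self-avoiding paths in $\omega$. Since $T(\omega)\subset T(\omega')$, Lemma~\ref{lem:BK} shows that \eqref{eq:coarea} holds for $w=\one_{T(\omega)}$ with $\omega'$ in place of $\omega$ on the right. Hence $W=(2a\one_{T(\omega)}-2a^2\deg_{\omega'})/d$ satisfies \eqref{eq:form}. We have $\bP_p(o\in T)\ge\alpha^3$ and $\bE_p[\deg_{\omega'}(o)]\le d^2\alpha^2$. For $a=\alpha/(2d^2)$, the mean of $W$ is therefore at least $\alpha^4/(2d^3)$. Apply Lemma~\ref{lem:FK}.
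\end{proof}

\subsection{The general case}\label{sec:general}
Either the percolation connects enough pairs of vertices to inherit expansion from $G$, or it has trifurcation points.

\begin{proof}[Proof of Lemma~\ref{lem:weight}]
For $n\ge1$, put
\[
\tau_n=\sum_yQ^n(o,y)\,\bP_p(o\leftrightarrow y).
\]

\noindent\textit{Case 1: $\tau_n>\rho^n$ for some $n$.}
By monotone convergence, there is $L<\infty$ such that the invariant function
\[
u(x,\omega)=\sum_yQ^n(x,y)\one_{\{\dist_\omega(x,y)\le L\}}\in[0,1]
\]
has mean greater than $\rho^n$. Let $S$ be finite. At most $|B_L|\,|\partial_\omega S|$ vertices of $S$ are joined to $V\setminus S$ by an open path of length at most $L$, since each is within distance $L$ of the inner endpoint of an edge of $\partial_\omega S$. Every other $x\in S$ satisfies $u(x,\omega)\le Q^n\one_S(x)$. Therefore
\[
\sum_{x\in S}u(x,\omega)\le\langle\one_S,Q^n\one_S\rangle+|B_L|\,|\partial_\omega S|\le\rho^n|S|+|B_L|\,|\partial_\omega S|,
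\]
and $w=(u-\rho^n)/|B_L|$ is as required.

\medskip
\noindent\textit{Case 2: $\tau_n\le\rho^n$ for all $n$.}
Here $p<1$, because $\rho<1$. By Lemma~\ref{lem:BK}, it suffices to show that $\bP_p(o\in T)>0$. Let $\theta=\bP_p(|\clt_o|=\infty)>0$, and let $Z$ be a simple random walk on $G$ from $o$, independent of $\omega$. The number of infinite clusters that meet $\{Z_n,Z_{2n},\dots,Z_{kn}\}$ is at least
\[
\sum_{i=1}^k\one_{\{Z_{in}\text{ is in an infinite cluster}\}}-\sum_{1\le i<j\le k}\one_{\{Z_{in}\leftrightarrow Z_{jn}\}}.
\]
The mean of this expression is at least $k\theta-k^2\rho^n$, which exceeds $2$ if we choose $k\ge3/\theta$ and then $n$ large. So, with positive probability, three distinct infinite clusters meet $B_r$, where $r=kn$.

On this event we perform the usual surgery. Close every edge with an endpoint in $B_r$. There remain three distinct infinite clusters, disjoint from $B_r$, that contain vertices $x_1,x_2,x_3$ with $|x_i|=r+1$. Fix a spanning tree of $B_{r+1}$ made of geodesics to $o$. The $x_i$ are leaves of this tree, so the subtree that they span is a tripod whose other vertices lie in $B_r$. Open the edges of the tripod. Its center is now a trifurcation point.

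Only edges from a fixed finite set were changed, and $0<p<1$. Hence $B_r$ contains a trifurcation point with positive probability, and $\bP_p(o\in T)>0$ by transitivity.
\end{proof}

\section{Speed for the subcritical case}\label{sec:sub}

\subsection{Proof of Theorem~\ref{thm:sub}}
The lower bound follows from \eqref{eq:inf} and Proposition~\ref{prop:general}, which is proved below. For the upper bound, we use the sharpness of the phase transition \cite{Menshikov,AB}, \cite[Theorem~1.1]{DT}: on an infinite, connected, locally finite transitive graph, $\bE_{p'}|\clt_o|<\infty$ for every $p'<p_c$.

Choose $\varepsilon>0$ with $p':=p(1+\varepsilon)<p_c$, and take $t=\varepsilon/\mu$ in \eqref{eq:upper}. Then $q\le p'$ by \eqref{eq:q}. The radius of a cluster is at most its size, so
\[
v_p(\mu)\le\frac{\e R}{t}\le\frac{\bE_{p'}|\clt_o|}{\varepsilon}\,\mu.
\]
Together with $v_p(\mu)\le1$, this proves the theorem.\qed

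\subsection{A general lower bound: Proof of Proposition~\ref{prop:general}}
Let $F\in\cH$ and $\lambda=p(1-\rho)\le1$. Since $\bar F$ does not depend on $\omega$, we have
\[
\langle\bar F,A\bar F\rangle=p\,\langle\bar F,(I-Q)\bar F\rangle\ge\lambda\|\bar F\|^2.
\]
On the other hand, writing $\bar F=F-(F-\bar F)$ and using \eqref{eq:A},
\[
\langle\bar F,A\bar F\rangle\le2\langle F,AF\rangle+4\|F-\bar F\|^2.
\]
As $\|F\|^2=\|\bar F\|^2+\|F-\bar F\|^2$, it follows that
\begin{equation}\label{eq:gap}
\lambda\|F\|^2\le2\langle F,AF\rangle+5\|F-\bar F\|^2.
\end{equation}
Thus the constant $W=\lambda(\mu\wedge1)/5$ satisfies \eqref{eq:form}, and \eqref{eq:displacement} is the desired bound.\qed

\section{Concluding remarks and questions}\label{sec:remarks}

Unimodularity was used only through Lemma~\ref{lem:stat}. Lemma~\ref{lem:weight} and inequality \eqref{eq:displacement} hold on every nonamenable transitive graph. To extend Theorem~\ref{thm:super} to nonunimodular graphs by this method, one would need another way to bound the time average of $\e[W(X_s,\eta_s)]$ from below.

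It is asked in \cite[Section~6]{GJPSWY} whether the supercritical lower bound can be made to depend only on $p$, $d$, and the Cheeger constant. Our proof does not settle this, because it gives no bound on the length $L$ in Case~1. It does reduce the question to a static one: such a bound on $\kappa$ in Lemma~\ref{lem:weight} would suffice.

On trees, the heuristic in \cite[Section~6]{GJPSWY} suggests the exponent $3$ in place of the $4$ in Corollary~\ref{cor:tree}. This is also the exponent found in \cite{ZP} for the diffusion constant in high dimensions. We do not know whether $\inf_{\mu>0}v_p(\mu)\ge c(p-p_c)^3$ on a regular tree.

\end{document}
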